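# Quantum ghost imaging of an arbitrary transparent polarisation sensitive pattern at the quantum limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A transparent polarisation sensitive pattern acts on a photon as a position dependent unitary Jones matrix. A binary example has been ghost imaged with hyper-entangled pairs and a stationary detector that selects one transverse momentum. In this paper, the best precision of such an arrangement is derived for an arbitrary pattern of $N$ pixels, including retardance, eigenpolarisations and scalar phase. For $n$ pairs, write the mean square error per pixel as $\mathcal E/n$. If the non-interacting photons are detected one at a time, the optimum is exactly $\mathcal E=11(N-1)^2/8$, and entanglement does not help. If they are stored and measured jointly, an explicit hyper-entangled state and a single dark-field bucket detector approach $\mathcal E=N-1$. This is the quantum limit for independent single-pass probes, even when the object arm is measured without restriction. The saving over every separable source is therefore a factor $11(N-1)/8$ in photon number. For joint measurements on $t$ photons and sources of Schmidt rank $s$, the optimum is $(N-1)^2/\min\{N-1,\sqrt t,s\}$ up to universal constants.

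## 1 Introduction

Ghost imaging forms a picture from correlations between two photons. One meets the object and reaches a detector without spatial resolution, while the other is measured elsewhere [1]. Classical correlations also produce such pictures [2,3]. Pure phase objects have been ghost imaged with a fixed detector [4], with projective masks [5] and with a dark-field stop [6]. Polarisation entanglement has been used to image birefringence [7] and to discriminate polarisation objects [8], the advantage in Ref. [8] being over pairs that are classically correlated in one fixed basis. Precision limits of ghost imaging have been obtained for transmission coefficients [9,10]. Saxena, Kaur, Devrari and Singh [11] combined Einstein-Podolsky-Rosen (EPR) and polarisation entanglement to image a transparent pattern that shifts the phase of one polarisation by $0$ or $\pi$. They describe hyper-entanglement as necessary for this purpose, but do not analyse precision.

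In this paper, the pattern of Ref. [11] is replaced by an arbitrary field of unitary Jones matrices. The source and the measurement of the non-interacting photons are optimised, while the object arm still distinguishes only one transverse momentum from all the others. Entanglement turns out to give no gain with an ordinary coincidence camera. With a memory it gives a gain proportional to the number of pixels, and this gain is the largest possible.

Several results outside ghost imaging are close to this one. Ballester [12] found a constant-factor gain from entangled measurements in the estimation of a unitary. Bravo-Prieto, Gong and Mele [13] proved a dimension dependent memory advantage for tomography of general channels. Both allow unrestricted access to the output. Das et al. [14] showed that an entangled ancilla does not help to estimate one parameter of a detector, and left open the size of the gain for many parameters. A pattern followed by a fixed detector is such a multiparameter problem, and the gain found here is linear in the dimension. A $\sqrt t$ gain from $t$-copy measurements is known in state tomography [15–17]. One step of the proof below, the domination of a counting operator by a direction independent operator, appears in Nayak and Zhou [17] for identical copies of a state. Here the bound must also cover freely chosen, unequal sources and conditioning on the object arm.

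The mechanism is as follows. A click behind a zero-momentum stop leaves the non-interacting photon in a mixed state from which the zero-momentum mode is missing. The pattern displaces this missing mode. A source that puts extra weight on zero momentum magnifies the displacement by a factor of order $\sqrt N$. One photon reveals little of the displacement, but a joint measurement on many reveals all of its components together.

## 2 Concept and theory

Let photon-1 occupy $N\ge2$ pixel modes $|j\rangle$ and two polarisations. The pattern is $U=\sum_j|j\rangle\langle j|\otimes U_j$, with arbitrary $U_j\in U(2)$. Define

$$|u\rangle=N^{-1/2}\sum_j|j\rangle,\qquad \Pi=|u\rangle\langle u|\otimes I,\qquad Q=I-\Pi .$$

The receiver in the object arm has a *bright port* $\Pi$, where any polarisation analysis is allowed, and a *dark port* $Q$, which only reports a click. The lens, polariser and stationary detector of Ref. [11] register one outcome of the bright port.

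A scheme uses $n$ pairs in blocks of at most $t$. The pairs of a block are prepared independently, in states of Schmidt rank at most $s$ or in mixtures of such states. Each photon-1 crosses the pattern once and is detected individually. The photons-2 of the block may undergo any joint measurement. Local measurement settings may depend on all outcomes already obtained, and sources may depend on earlier blocks. A coincidence camera corresponds to $t=1$, and a separable source to $s=1$.

Near a pattern $U^0$, write $U=\mathrm e^{\mathrm iX}U^0$. The source is free, so $U^0$ can be absorbed into it. Let $f_1,\dots,f_{N-1}$ be a real orthonormal basis of $u^\perp$, let $\sigma_0=I$, and let $\sigma_{1,2,3}$ be the Pauli matrices. Set

$$X=\sum_{a=1}^{N-1}\sum_{\mu=0}^3\theta_{a\mu}X_{a\mu},\qquad X_{a\mu}=\mathrm{diag}(f_a)\otimes\sigma_\mu. \tag{1}$$

These $4(N-1)$ parameters describe everything except a Jones matrix common to all pixels, which one known pixel would fix. They satisfy

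$$\Pi X_{a\mu}\Pi=0,\qquad QX_{a\mu}\Pi=N^{-1/2}|f_a\rangle\langle u|\otimes\sigma_\mu. \tag{2}$$

For outcome probabilities $p_x$, the Fisher information matrix is $\sum_{x:p_x>0}\nabla p_x\nabla p_x^{T}/p_x$ at $\theta=0$. Let $F$ be this matrix divided by $n$. The Cramér–Rao bound on the mean square error per pixel, $\mathbb E|\hat\theta-\theta|^2/N$, of a locally unbiased estimator is $\mathcal E/n$, where

$$\mathcal E=\frac{\operatorname{tr}F^{-1}}{N}\ \ge\ \frac{16(N-1)^2}{N\operatorname{tr}F}. \tag{3}$$

Denote by $\mathcal E(t,s)$ the infimum of $\mathcal E$ over all schemes.

Revealing which pure component of a mixed source was emitted cannot reduce $F$. Fisher information also adds over adaptively chosen blocks, by the chain rule. It is therefore enough to bound it for one block of pure pairs.

For a state $|\Psi\rangle$, a measurement $\{M_x\}$ and a Hermitian generator $Y$, one has $\partial p_x=-2\operatorname{Im}\langle M_xY\rangle$. This is unchanged when $Y$ is replaced by $Y-\langle Y\rangle$. The Cauchy–Schwarz inequality then gives the standard bound [18]

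$$\sum_x\frac{(2\operatorname{Im}\langle M_xY\rangle)^2}{p_x}\le4\operatorname{Var}Y. \tag{4}$$

Variances add over independent pairs, and $\sum_{a\mu}X_{a\mu}^2=4(1-1/N)I$. Hence $\operatorname{tr}F\le16(1-1/N)$ and

$$\mathcal E\ge N-1. \tag{5}$$

This *quantum limit* holds for every measurement, including one that resolves all photons in both arms and treats them jointly.

The main result consists of three statements. For all $N\ge2$ and $t,s\ge1$,

$$\mathcal E(1,s)=\mathcal E(t,1)=\frac{11}{8}(N-1)^2, \tag{6}$$

$$N-1\le\mathcal E(t,2N)\le(N-1)\,\Gamma\!\left(\frac{4(N-1)^2-1}{t}\right),\qquad \Gamma(\nu)=\big(\sqrt{1+\nu}+\sqrt\nu\big)^2, \tag{7}$$

$$\frac{(N-1)^2}{28\,m}\le\mathcal E(t,s)\le\frac{70\,(N-1)^2}{m},\qquad m=\min\{N-1,\sqrt t,s\}. \tag{8}$$

They are proved in turn in Sections 2.1–2.3.

### 2.1 Ghost imaging without a memory

Let $t=1$. Each measurement operator is a sum of product operators, and refining a measurement cannot reduce $F$. Each outcome may thus be taken to be either

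- dark, with operator $Q\otimes|v\rangle\langle v|$, or
- bright, with operator $|u,e\rangle\langle u,e|\otimes|v\rangle\langle v|$.

Here $e$ is a unit polarisation vector and $v$ is an unnormalised vector of photon-2. Completeness gives

$$\sum_{\rm dark}|v\rangle\langle v|=I,\qquad\sum_{\rm bright}|e\rangle\langle e|\otimes|v\rangle\langle v|=I\otimes I,\qquad\sum_{\rm bright}|v\rangle\langle v|=2I. \tag{9}$$

For each outcome expand $\langle v|\Psi\rangle=u\otimes\chi+\sum_af_a\otimes y_a$, where $\chi$ and $y_a$ are polarisation vectors. Equation (2) gives

$$\begin{aligned}
\text{bright:}\quad&p=|\langle e|\chi\rangle|^2,&&\partial_{a\mu}p=-\tfrac{2}{\sqrt N}\operatorname{Im}\big(\langle\chi|e\rangle\langle e|\sigma_\mu|y_a\rangle\big),\\
\text{dark:}\quad&p=\textstyle\sum_a\|y_a\|^2,&&\partial_{a\mu}p=-\tfrac{2}{\sqrt N}\operatorname{Im}\langle y_a|\sigma_\mu|\chi\rangle .
\end{aligned} \tag{10}$$

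The vectors $\sigma_1y,\sigma_2y,\sigma_3y$ have norm $\|y\|$ and are orthogonal in the real inner product. Bessel's inequality therefore gives

$$\sum_{\mu=1}^3(\operatorname{Im}\langle y'|\sigma_\mu|y\rangle)^2\le\|y'\|^2\|y\|^2 .$$

Let $F_0$ and $F_{\rm pol}$ be the parts of $\operatorname{tr}F$ with $\mu=0$ and $\mu\ne0$, and let $\rho$ be the reduced state of photon-1. Using Eq. (9),

$$\begin{aligned}
F_0&\le\frac4N\Big[\sum_{\rm bright}\sum_a|\langle e|y_a\rangle|^2+\sum_{\rm dark}\|\chi\|^2\Big]=\frac4N[\operatorname{tr}Q\rho+\operatorname{tr}\Pi\rho]=\frac4N,\\
F_{\rm pol}&\le\frac4N\Big[\sum_{\rm bright}\sum_a\|y_a\|^2+\sum_{\rm dark}\|\chi\|^2\Big]=\frac4N[2\operatorname{tr}Q\rho+\operatorname{tr}\Pi\rho]\le\frac8N .
\end{aligned} \tag{11}$$

Since $(F^{-1})_{\alpha\alpha}\ge1/F_{\alpha\alpha}$, it follows that

$$\mathcal E\ge\frac{(N-1)^2}{N}\Big(\frac1{F_0}+\frac9{F_{\rm pol}}\Big)\ge\frac{11}8(N-1)^2 .$$

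The same bound holds for $s=1$ and any $t$. In that case photon-2 is uncorrelated with photon-1 once the emitted product state is known, so it can be discarded.

To approach the bound, send the known state $(\varepsilon u+\mathrm i\sqrt{1-\varepsilon^2}f_a)\otimes\chi_0$, where $\chi_0$ is a unit eigenvector of $\sigma_1$ with eigenvalue $\varsigma=\pm1$. Analyse the bright port in the eigenbasis of $\sigma_3$, with outcome $\varsigma'=\pm1$. By Eq. (10), each outcome has probability $\varepsilon^2/2$, and its gradient with respect to $(\theta_{a0},\dots,\theta_{a3})$ is

$$-\varepsilon\sqrt{(1-\varepsilon^2)/N}\;(1,\varsigma,0,\varsigma').$$

Choose $a$, $\varsigma$ and a cyclic permutation of the three Pauli axes uniformly at random, and record them. For every $a$, the bright outcomes then contribute the block

$$\frac{4(1-\varepsilon^2)}{N(N-1)}\,\mathrm{diag}\big(1,\tfrac23,\tfrac23,\tfrac23\big)$$

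to $F$. Thus $\mathcal E\le11(N-1)^2/[8(1-\varepsilon^2)]$. Letting $\varepsilon\to0$ proves Eq. (6).

In particular, no entangled source improves on the best separable source in the arrangement of Ref. [11], whatever optics precede the camera.

### 2.2 Ghost imaging with stored hyper-entangled photons

Choose a set $\mathcal A$ of $g\le N-1$ mode labels and a weight $0<\omega<1$. Consider the state

$$|\Psi\rangle=\Big(\sqrt\omega\,|u\rangle_1|u\rangle_2+\sqrt{\tfrac{1-\omega}{g}}\sum_{a\in\mathcal A}|f_a\rangle_1|f_a\rangle_2\Big)\otimes\frac{|H\rangle_1|H\rangle_2+|V\rangle_1|V\rangle_2}{\sqrt2}, \tag{12}$$

which has Schmidt rank $2(g+1)$. For $g=N-1$, its spatial part is a linear combination of the discrete EPR state $\sum_j|j\rangle|j\rangle$ and $|u\rangle|u\rangle$. Only the dark port is used, and no polariser is needed in the object arm.

Let $Q_{\mathcal A}=\sum_{a\in\mathcal A}|f_a\rangle\langle f_a|\otimes I$. The reduced state of photon-1 is

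$$\rho=\frac\omega2\Pi+\frac{1-\omega}{2g}Q_{\mathcal A}.$$

A dark click leaves photon-2 in the unnormalised state $\sqrt\rho\,U^\dagger QU\sqrt\rho$, up to a transposition that can be absorbed into its measurement. At $\theta=0$ the click probability is $1-\omega$ and has zero gradient. By Eq. (2), the normalised state $\tau$ obeys

$$\tau=\frac{Q_{\mathcal A}}{2g},\qquad\partial_\alpha\tau=\frac{\kappa}{2g}(b_\alpha+b_\alpha^\dagger),\qquad b_\alpha=-\mathrm i|u\rangle\langle f_a|\otimes\sigma_\mu,\qquad\kappa^2=\frac{\omega g}{(1-\omega)N}. \tag{13}$$

Here $\alpha=(a,\mu)$ runs over the $4g$ indices with $a\in\mathcal A$, and all other derivatives vanish. Note that $b_\alpha b_\alpha^\dagger=\Pi$ and $\operatorname{tr}b_\alpha^\dagger b_\beta=2\delta_{\alpha\beta}$.

Suppose that a block gives $r\ge1$ dark clicks, and keep the corresponding photons-2. Put $P_0=Q_{\mathcal A}^{\otimes r}$ and $A_\alpha=\sum_{i=1}^rb_\alpha^{(i)}P_0$. Then

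$$\tau^{\otimes r}=\frac{P_0}{(2g)^r},\qquad\partial_\alpha\tau^{\otimes r}=\frac{\kappa(A_\alpha+A_\alpha^\dagger)}{(2g)^r}. \tag{14}$$

Collect the $A_\alpha$ into one operator $A=\sum_\alpha A_\alpha\otimes\langle\alpha|$ on $\operatorname{ran}P_0\otimes\mathbb C^{4g}$. Its range is orthogonal to $\operatorname{ran}P_0$. Terms that excite different photons are also orthogonal, so

$$G=A^\dagger A=\sum_{i=1}^r\gamma^{(i)},\qquad\gamma=\sum_{\alpha\beta}b_\alpha^\dagger b_\beta\otimes|\alpha\rangle\langle\beta|,\qquad\gamma^2=4g\,\gamma .$$

Let an overbar denote the normalised partial trace over $\operatorname{ran}P_0$, which leaves a $4g\times4g$ matrix. Each $\gamma^{(i)}$ averages to $I/g$, and distinct factors average independently. With $c=4g^2-1$,

$$\overline G=\frac rg\,I,\qquad\overline{G^2}=\Big(4r+\frac{r(r-1)}{g^2}\Big)I=\frac{r(r+c)}{g^2}\,I .$$

The inequality $(\sqrt y-1)^2(\sqrt y+2)\ge0$ for $y\ge0$ implies

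$$\sqrt G\ge\frac{3G-G^2/\lambda}{2\sqrt\lambda}\qquad(\lambda>0).$$

Taking $\lambda=(r+c)/g$ and averaging, the real symmetric matrix $K=\operatorname{Re}\overline{\sqrt G}$ satisfies

$$K\ge\frac{r}{\sqrt{g(r+c)}}\,I. \tag{15}$$

The measurement is built from the polar decomposition $A=W\sqrt G$, where $W=\sum_\alpha W_\alpha\otimes\langle\alpha|$ is a partial isometry and $W^\dagger A=\sqrt G$. Define

$$M_{\alpha\pm}=\frac1{8g}\big(P_0\pm2\sqrt g\,W_\alpha\big)\big(P_0\pm2\sqrt g\,W_\alpha\big)^\dagger. \tag{16}$$

These positive operators sum to $P_0+WW^\dagger\le I$, and one further outcome completes the measurement. The construction adapts the real-basis measurement for compatible pure states [19] to a mixed state, by means of a square-root orthogonalisation [20].

Equation (14) gives

$$p_{\alpha\pm}=\frac1{8g},\qquad\partial_\beta p_{\alpha\pm}=\pm\frac{\kappa}{2\sqrt g}K_{\alpha\beta}.$$

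The Fisher matrix of this measurement is therefore

$$4\kappa^2K^2\ge\frac{4\omega}{(1-\omega)N}\,\frac{r^2}{r+c}\,I. \tag{17}$$

In a block of $t$ pairs, $r$ is binomial with mean $(1-\omega)t$. The function $r^2/(r+c)$ is convex and vanishes at $r=0$. With $\nu=c/t$, Jensen's inequality shows that the information per pair on these $4g$ parameters is at least

$$\frac4N\Big(\frac{1+\nu}{\omega}+\frac{\nu}{1-\omega}\Big)^{-1}I .$$

For $\omega=\sqrt{1+\nu}/(\sqrt{1+\nu}+\sqrt\nu)$ this equals $4I/[N\Gamma(\nu)]$.

Finally, draw $\mathcal A$ uniformly at random for each block. Each label is included with probability $g/(N-1)$, so

$$F\ge\frac{4g}{N(N-1)\Gamma(\nu)}\,I,\qquad\mathcal E\le\frac{(N-1)^2}{g}\,\Gamma\!\left(\frac{4g^2-1}{t}\right). \tag{18}$$

The choice $g=N-1$ proves Eq. (7). As $t\to\infty$, one bit from each interacting photon suffices to reach the quantum limit for the whole Jones pattern.

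A gain of order $N$ already occurs for patterns of the type used in Ref. [11], with generator $\sum_a\varphi_a\,\mathrm{diag}(f_a)\otimes|H\rangle\langle H|$. For these, $\partial_{\varphi_a}=(\partial_{a0}+\partial_{a3})/2$. Without a memory, Eq. (11) bounds the trace of the Fisher matrix for $\varphi$ by $6/N$, so the error per pixel is at least $(N-1)^2/(6n)$. Equation (18) with $g=N-1$ gives at most $(N-1)\Gamma/(2n)$.

### 2.3 Required memory and entanglement

The lower bound in Eq. (8) rests on one estimate. For a block of $t$ pure pairs, fix a unit bright vector $w$. For a dark vector $z$, define

$$C_z=\sum_{i=1}^t(|z\rangle\langle w|)_i,\qquad\ell_x(z)=-2\operatorname{Im}\langle M_x(C_z+C_z^\dagger)\rangle .$$

The functional $\ell_x$ is real linear. Write $\|\ell_x\|$ for its norm with respect to $\operatorname{Re}\langle\cdot|\cdot\rangle$. It is proved in Methods that every allowed source and measurement obey

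$$J:=\sum_x\frac{\|\ell_x\|^2}{p_x}\le t\,\min\{112\sqrt t,\ 8s\}. \tag{19}$$

The part $QXQ$ of the generator commutes with every $M_x$ and does not contribute to $\partial p_x$. The remainder is $\sum_{e=H,V}|z_e\rangle\langle u,e|$ plus its adjoint, where $z_e=X|u,e\rangle$. By Eq. (2),

$$\|z_H\|^2+\|z_V\|^2=2|\theta|^2/N .$$

Applying Eq. (19) with $w=|u,H\rangle$ and with $w=|u,V\rangle$ gives

$$\operatorname{tr}F\le\frac4N\min\{112\sqrt t,\ 8s\}.$$

Smaller blocks satisfy the same bound per pair. Equation (3) now yields

$$\mathcal E\ge\frac{(N-1)^2}{28\sqrt t},\qquad\mathcal E\ge\frac{(N-1)^2}{2s}. \tag{20}$$

Together with Eq. (5), this is the lower bound in Eq. (8).

For the upper bound, Eq. (6) suffices when $s\le3$. For $s\ge4$, use Eq. (18) with

$$g=\min\{N-1,\ \lceil\sqrt t/2\rceil,\ \lfloor s/2\rfloor-1\}\ge m/5 .$$

Then $\nu=(4g^2-1)/t\le3$. This is immediate for $t\le4$, where $g=1$, and for $5\le t\le16$, where $g\le2$. For $t\ge17$ it follows from $2g<\sqrt t+2$. Since $\Gamma(3)<14$, Eq. (8) is proved.

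Coming within a constant factor of the quantum limit thus requires both a Schmidt rank of order $N$ and blocks of order $N^2$ pairs. Polarisation entanglement alone, for which $s=2$, leaves $\mathcal E\ge(N-1)^2/4$ even with an unlimited memory.

The same scaling holds if polarisation may be analysed in *both* ports. To see this, count the polarisation of photon-1 as part of photon-2, which at most doubles the Schmidt rank. Apply Eq. (19) with $w=u$ to the scalar phases alone. It gives $F_0\le\min\{112\sqrt t,16s\}/N$. With Eq. (5), this implies $\mathcal E\ge(N-1)^2/(112m)$.

### 2.4 Experimental considerations

The source must be compensated for an approximate pattern $U^0$. Methods shows that $U^0$ can be acquired with a vanishing fraction of the photons. The upper bound in Eq. (7) is therefore achieved for a completely unknown pattern as $n\to\infty$ at fixed $N$ and $t$.

Uniform loss in the object arm does not destroy the gain. An efficiency $\eta$ leaves $\tau$ unchanged and reduces the mean of $r$ to $\eta(1-\omega)t$. In Eq. (18), $\Gamma(\nu)$ is then replaced by $\Gamma(\nu/\eta)/\eta$. The limiting gain over a lossless separable scheme is at least $11\eta(N-1)/8$.

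Leakage through the stop is more serious. Suppose that the click operator is $Q+\zeta\Pi$ and $g=N-1$. Equation (13) is modified by a weight $\zeta\omega/2$ on $\Pi$ in the unnormalised state, and by a factor $1-\zeta$ in its derivative. The quantum Fisher information of the click events, per pair and parameter, becomes

$$\frac4N\,\frac{(1-\zeta)^2}{\omega^{-1}+\zeta(N-1)/(1-\omega)}\ \le\ \frac{4/N}{\big(1+\sqrt{\zeta(N-1)}\big)^2}.$$

An extinction ratio $\zeta=O(1/N)$ is thus necessary for this source to retain a gain of order $N$.

Ghost imaging with one photon of a pair held in a memory has been demonstrated [21]. The measurement in Eq. (16) is far more demanding, and no optical implementation of it is proposed here.

## 3 Conclusion

This paper determined the precision limits for ghost imaging of an arbitrary transparent Jones pattern with a stationary momentum selecting receiver. A coincidence camera is limited to $\mathcal E=11(N-1)^2/8$, which separable light already approaches. Hyper-entangled pairs with jointly measured photons-2 approach the quantum limit $\mathcal E=N-1$ using one dark-field bucket detector. For a $32\times32$ pattern, the limiting saving is a factor of about $1400$ in the number of photons sent through the object. The intermediate regime is governed by $\min\{N-1,\sqrt t,s\}$.

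The advantage refers to the fixed receiver, and is not claimed over schemes with a camera or a programmable mask behind the object. Multiple passes and entanglement between different pairs are outside the model.

## 4 Methods

**Proof of Eq. (19).** Let $|\Psi\rangle=\bigotimes_i|\Psi_i\rangle$, and let $\rho_i$ be the reduced state of the $i$th photon-1. The set $D$ of photons found in the dark port can be included in the outcome $x$. Then

$$M_x=Q_D\otimes E_x,\qquad Q_D=\bigotimes_{i\in D}Q_i .$$

Here $E_x\ge0$ acts on the bright subspaces of the remaining photons-1 and on all photons-2. For fixed $D$, the $E_x$ sum to the identity on that space. No other property of the measurement is used.

*Dependence on $s$.* Let $P_i$ project onto $Q\operatorname{supp}\rho_i$, which has dimension at most $s$. A dark vector $z'$ orthogonal to this space satisfies $\langle z'|\Psi_i\rangle=0$. Also, $M_x$ acts on the dark subspace of photon $i$ as a scalar. Both $\langle M_x(|w\rangle\langle z'|)_i\rangle$ and $\langle M_x(|z'\rangle\langle w|)_i\rangle$ therefore vanish.

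So $z$ may be replaced by $P_iz$ in the $i$th term of $\ell_x(z)$. Equation (4) gives

$$\sum_x\frac{\ell_x(z)^2}{p_x}\le4\sum_i\|P_iz\|^2 .$$

Summing over a real orthonormal basis of the dark space gives $J\le8\sum_i\operatorname{tr}P_i\le8ts$.

*Dependence on $t$.* Put $R=\sum_iQ\rho_iQ$, so that $\operatorname{tr}R\le t$. Let $L$ be spanned by the eigenvectors of $R$ with eigenvalue above $\sqrt t$, and let $S$ be its orthogonal complement in the dark space. Then $\dim L\le\sqrt t$, and $R_S=P_SRP_S$ has norm at most $\sqrt t$. Restricting $\ell_x$ to the two subspaces splits $J$ as $J_L+J_S$.

By Eq. (4), each of the $2\dim L$ real directions in $L$ contributes at most $4t$. Hence $J_L\le8t^{3/2}$.

On $S$, the Cauchy–Schwarz inequality gives $J_S\le8(T_1+T_2)$, where

$$T_1=\sum_x\sup_z\|M_x^{1/2}C_z^\dagger\Psi\|^2,\qquad T_2=\sum_x\sup_z\|M_x^{1/2}C_z\Psi\|^2,$$

and the suprema are over unit vectors of $S$.

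In $T_1$, bound the supremum by the sum over an orthonormal basis $\{z_b\}$ of $S$. With $\bar\rho=\sum_i\rho_i$,

$$T_1\le\sum_b\|C_{z_b}^\dagger\Psi\|^2=\operatorname{tr}R_S+\sum_{i\ne l}\langle w|\rho_iP_S\rho_l|w\rangle\le t+\|P_S\bar\rho\,w\|^2\le t+t^{3/2}.$$

The last step uses $|\langle z|\bar\rho|w\rangle|^2\le\langle z|\bar\rho|z\rangle\langle w|\bar\rho|w\rangle\le\sqrt t\cdot t$ for unit $z\in S$.

In $T_2$, write

$$M_x^{1/2}C_z\Psi=\sum_{i\in D}|z\rangle_i\otimes\xi_{xi},\qquad\xi_{xi}=(Q_{D\setminus i}\otimes E_x^{1/2})\,{}_i\langle w|\Psi\rangle .$$

The vectors $\xi_{xi}$ do not depend on $z$. Decompose the sum into joint eigenspaces of the commuting projectors $(|z\rangle\langle z|)_l$, $l\in D$. In a space where exactly $h$ photons are in $z$, at most $h$ terms survive. Applying the Cauchy–Schwarz inequality in each space gives

$$\|M_x^{1/2}C_z\Psi\|^2\le\sum_{i\in D}\langle\xi_{xi}|1+\hat n_{z,i}|\xi_{xi}\rangle,\qquad\hat n_{z,i}=\sum_{l\ne i}(|z\rangle\langle z|)_l. \tag{21}$$

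The counting operator is now dominated uniformly in $z$ (compare Ref. [17]). For integers $h\ge0$ and $k\ge1$, one has $1+h\le k+\binom hk$. Moreover, $|z\rangle\langle z|^{\otimes k}\le\mathrm{Sym}$, where $\mathrm{Sym}$ projects onto the symmetric subspace of $S^{\otimes k}$. Therefore

$$1+\hat n_{z,i}\le\Lambda_i:=k+\sum_{B\not\ni i,\ |B|=k}\mathrm{Sym}_B ,$$

where $B$ runs over sets of photons-1.

The operator $\Lambda_i$ commutes with every $Q_{D\setminus i}\otimes E_x$. The latter operators sum to the identity over the outcomes with $i\in D$. Summing Eq. (21) over $x$ thus gives

$$T_2\le\sum_i\langle w|\rho_i|w\rangle\langle\Lambda_i\rangle .$$

To bound $\langle\Lambda_i\rangle$, expand $R_S^{\otimes k}$ as a sum over $k$-tuples of photons. Every term has non-negative trace with $\mathrm{Sym}$, and each set $B$ occurs $k!$ times. Hence

$$\langle\Lambda_i\rangle-k\le\frac{\operatorname{tr}(\mathrm{Sym}\,R_S^{\otimes k})}{k!}\le\frac1{(k!)^2}\prod_{j=0}^{k-1}(t+j\sqrt t)\le\left(\frac{\mathrm e^2(t+k\sqrt t)}{k^2}\right)^k .$$

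The middle inequality writes $\mathrm{Sym}$ as an average of permutations. A cycle of length $h$ contributes $\operatorname{tr}R_S^h\le t(\sqrt t)^{h-1}$, and $\sum_\pi y^{\#\text{cycles}(\pi)}=y(y+1)\cdots(y+k-1)$.

For $k=\lceil9\sqrt t\rceil$, the last base is at most $10\mathrm e^2/81<1$. Thus $T_2\le t(9\sqrt t+2)$, and

$$J\le8t^{3/2}+8\big(10t^{3/2}+3t\big)\le112\,t^{3/2}.$$

This completes the proof of Eq. (19).

**Acquisition of an unknown pattern.** The procedure is of the usual two-stage kind [22]. Fix $N$ and $t$, and measure the error by

$$d(U,\hat U)^2=\min_{Z\in U(2)}\frac1{2N}\sum_j\|U_j-Z\hat U_j\|_F^2 .$$

First send $\lceil n^{3/4}\rceil$ photons, divided equally among a fixed, tomographically complete set of states. The dark click frequencies estimate $U^\dagger QU$, whose $(j,l)$ block is $\delta_{jl}I-U_j^\dagger U_l/N$. Let $U_j^0$ be a nearest unitary to the resulting estimate of $U_1^\dagger U_j$. By Hoeffding's inequality, $\|U_j-U_1U_j^0\|=O(n^{-1/3})$ for all $j$, except with probability $\exp[-\Omega(n^{1/12})]$.

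The map $(Z,\theta)\mapsto Z\mathrm e^{\mathrm iX(\theta)}$ is a local diffeomorphism onto the patterns near the identity. Outside the exceptional event, therefore,

$$U(U^0)^\dagger=Z\mathrm e^{\mathrm iX(\theta)},\qquad|\theta|=O(n^{-1/3}),$$

for some common Jones matrix $Z$. This factor commutes with $Q$ and does not affect the dark port.

Next apply $(U^0)^\dagger$ to photon-1 at the source, and run the scheme of Section 2.2 with $g=N-1$ on the remaining pairs. A block has finitely many outcomes, with probabilities that are smooth in $\theta$. To outcome $x$ assign the vector

$$(tF)^{-1}\nabla p_x(0)/p_x(0),$$

or zero if $p_x(0)=0$. Its mean is $\theta+O(|\theta|^2)$ and its covariance is $(tF)^{-1}+O(|\theta|)$. The average $\hat\theta$ over blocks consequently satisfies

$$\mathbb E|\hat\theta-\theta|^2\le(1+o(1))\frac{\operatorname{tr}F^{-1}}{n}+O(n^{-4/3}).$$

Set $\hat U=\mathrm e^{\mathrm iX(\hat\theta)}U^0$. For Hermitian matrices, $\|\mathrm e^{\mathrm iY}-\mathrm e^{\mathrm iY'}\|_F\le\|Y-Y'\|_F$, so $d^2\le|\hat\theta-\theta|^2/N$. The exceptional event is negligible because $d$ is bounded. All estimates are uniform in $U$, and hence

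$$\limsup_{n\to\infty}\ \sup_U\ n\,\mathbb E\,d(U,\hat U)^2\le(N-1)\,\Gamma\!\left(\frac{4(N-1)^2-1}{t}\right).$$

## Data availability statement

This work is analytical. No experimental or simulated data were generated.
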